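\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kF}{\mathfrak{F}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kq}{\mathfrak{q}}

\title[A short proof of Tatuzawa's theorem]{A short proof of Tatuzawa's theorem for Rankin--Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

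\begin{document}

\begin{abstract}
Harcos and Thorner proved that the $\GL(1)$-twists of a Rankin--Selberg $L$-function $L(s,\pi\times\pi')$ have an effective zero-free region of Siegel type, apart from at most one simple zero of one twist. We give a short proof of their theorem in full, with a constant that is linear in $\epsilon$. The main observation is that a zero at $1-\delta$ produces a zero of the auxiliary Dirichlet series at distance $\delta$ from each of its poles, wherever these poles lie. After dividing out all such pairs, we conclude by comparing two Taylor polynomials at $s=2$. No earlier zero-free region, residue calculation, or power sum inequality is used.
\end{abstract}

\maketitle

\section{Introduction and the main result}

The purpose of this paper is to simplify the proof of the main theorem of Harcos and Thorner~\cite{HT}. For a number field $F$, we write $\kF_n$ for the set of unitary cuspidal automorphic representations of $\GL_n(\A_F)$. Thus $\kF_1$ is the group of unitary Hecke characters. Each $\pi\in\kF_n$ has a contragredient $\tilde\pi$, twists $\pi\otimes\chi$ by $\chi\in\kF_1$, and an analytic conductor $C(\pi)\geq 3$. Once a pair $(\pi,\pi')\in\kF_n\times\kF_{n'}$ has been chosen, we abbreviate
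\[
L_\chi(s)=L(s,\pi\times(\pi'\otimes\chi)),\qquad Q_\chi=C(\pi)C(\pi')C(\chi),\qquad \chi\in\kF_1.
\]
Twisting by $|\cdot|^{it}$ translates an $L$-function vertically, so nothing is lost by considering only the real zeros of this family.

By a theorem of Shahidi~\cite{Shahidi}, none of these zeros lies in $[1,\infty)$. Zero-free regions of de la Vall\'ee Poussin type are available under various duality hypotheses \cite{Humphries,HumphriesThorner,Moreno}. Without such hypotheses, Brumley~\cite{Brumley} obtained an effective region whose width is a fixed negative power of the conductor. Harcos and Thorner~\cite{HT0} then showed that for every $\epsilon>0$, one has
\begin{equation}\label{eq:Siegel}
L_\chi(\sigma)\neq 0,\qquad \sigma\geq 1-c_1C(\chi)^{-\epsilon},
\end{equation}
with an ineffective constant $c_1=c_1(\pi,\pi',\epsilon)>0$.

For Dirichlet $L$-functions, \eqref{eq:Siegel} is Siegel's theorem~\cite{Siegel}, which Tatuzawa~\cite{Tatuzawa} made effective at the cost of one exceptional character. (For these $L$-functions, the recent preprints \cite{OpenAI,Kerr} rule out Landau--Siegel zeros altogether.) Ichihara and Matsumoto~\cite{IM} carried Tatuzawa's result over to quadratic twists of more general $L$-functions, assuming a classical zero-free region. The unconditional statement for all twists of all Rankin--Selberg $L$-functions is \cite[Theorem~1.1]{HT}. We prove it in the following form.

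\begin{theorem}\label{thm:main}
There is an effectively computable $c_2=c_2(n,n',[F:\Q])>0$ with the following property. Let $(\pi,\pi')\in\kF_n\times\kF_{n'}$ and $\epsilon>0$, and put $c=c_2\min(\epsilon,1)$. One can choose $\psi\in\kF_1$, depending only on $(\pi,\pi',\epsilon)$, so that every $\chi\in\kF_1$ with $L_\chi\neq L_\psi$ satisfies
\[
L_\chi(\sigma)\neq 0,\qquad \sigma\geq 1-cQ_\chi^{-\epsilon},
\]
while $L_\psi$ has at most one zero, counted with multiplicity, in the interval $\sigma\geq 1-cQ_\psi^{-\epsilon}$.
\end{theorem}

\begin{remark}
In \cite{HT}, the constant $c$ is an unspecified effective function of $(n,n',[F:\Q],\epsilon)$. The linear dependence on $\epsilon$ matches that in Tatuzawa's original theorem.
\end{remark}

The proof in \cite{HT} follows Goldfeld's method~\cite{Goldfeld}. It bounds $|L_\chi(1)|$ from below through the residues of an auxiliary product $D(s)$ of sixteen $L$-functions, using a sharp convexity bound that rests on the work of Li~\cite{Li}. The number and the position of the poles of $D(s)$ vary with the characters involved, and this leads to several cases. They are handled with two further auxiliary products, a refinement of the Goldfeld--Hoffstein--Lieman lemma \cite[Appendix]{HL}, a new standard zero-free region for the twists of $L(s,\pi\times\tilde\pi)$, Brumley's region, and the choice of a twist of minimal conductor. Later, Thorner~\cite{Thorner} used two power sum inequalities to extend \eqref{eq:Siegel} to the situation where one representation is fixed and the other is arbitrary. His theorem is ineffective, and its proof takes the results of Brumley and of Harcos and Thorner as input. We do not reprove that extension.

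We keep the product $D(s)$ of \cite{HT0,HT}, but we treat all of its poles alike. Suppose that $L_\chi(1-\delta)=0$. If a factor of $D(s)$ has a pole at $p$, then two of the underlying representations are shifts of each other, and this forces a companion factor to vanish at $p-\delta$. As a result,
\[
E(s)=D(s)\prod_{p}\frac{s-p}{s-p+\delta}
\]
is entire, where $p$ runs over the poles of the sixteen factors. When $\delta$ is small, a Taylor polynomial of $E(s)$ in powers of $2-s$ is close to that of $D(s)$, whose coefficients are nonnegative. This prevents $E(s)$ from having a real zero near $s=1$, whereas a second exceptional zero would be such a zero. We arrive at a single repulsion inequality, Proposition~\ref{prop:key}, which gives the uniqueness of the exceptional twist, the uniqueness of its zero, and the simplicity of that zero at the same time.

The ingredients have classical precedents. The use of a truncated Taylor series at $s=2$ is due to Estermann~\cite{Estermann}, whose method also underlies \cite{IM,Tatuzawa}. The exact cancellation of poles by hypothetical zeros on the line $\Re(s)=1$, which is our case $\delta=0$, goes back to Ingham~\cite{Ingham}. Pairing the pole at $s=1$ with an exceptional zero is familiar from power sum proofs of the Deuring--Heilbronn phenomenon \cite{LMO,Moreno}, and Pintz~\cite{Pintz} treated the real zeros of Dirichlet $L$-functions by elementary means. What appears to be new is the pairing of \emph{every} pole of $D(s)$ with a zero, together with a form of Estermann's argument (Lemma~\ref{lem:Estermann}) that is insensitive to the position of the poles.

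\section{Properties of $L$-functions}

From here on, all implied constants are effectively computable and depend at most on $n$, $n'$, and $[F:\Q]$.

\subsection{Rankin--Selberg $L$-functions}

Let $(\pi,\pi')\in\kF_n\times\kF_{n'}$. We use the following standard facts \cite{GS,JPSS,JS,MW,Shahidi}. Our normalizations are those of \cite[Section~3]{HT0}.

For $\Re(s)>1$, the function $L(s,\pi\times\pi')$ is given by an absolutely convergent Dirichlet series and Euler product
\begin{equation}\label{eq:Euler}
L(s,\pi\times\pi')=\prod_{\kp}\prod_{j=1}^{nn'}\bigl(1-\alpha_j(\kp)\N\kp^{-s}\bigr)^{-1},\qquad |\alpha_j(\kp)|\leq\N\kp.
\end{equation}
In particular, it has no zero there. For $\chi\in\kF_1$ and $u\in\R$, we have
\begin{equation}\label{eq:symmetries}
\begin{aligned}
L(s,(\pi\otimes\chi)\times\pi')&=L(s,\pi\times(\pi'\otimes\chi)),\\
L(s,(\pi\otimes|\cdot|^{iu})\times\pi')&=L(s+iu,\pi\times\pi'),\\
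L(s,\tilde\pi'\times\tilde\pi)&=\overline{L(\bar s,\pi\times\pi')}.
\end{aligned}
\end{equation}
The function $L(s,\pi\times\pi')$ continues to a meromorphic function of finite order with at most one pole. Such a pole is simple and lies on the line $\Re(s)=1$, and
\begin{equation}\label{eq:pole}
\text{$L(s,\pi\times\tilde\pi')$ has a pole at $1+iu$}\quad\Longleftrightarrow\quad \pi'=\pi\otimes|\cdot|^{iu}.
\end{equation}

Put $q=D_F^{nn'}\N\kq_{\pi\times\pi'}$, where $D_F$ is the absolute discriminant of $F$ and $\kq_{\pi\times\pi'}$ is the arithmetic conductor. Let $\Gamma_v(s)$ be $\pi^{-s/2}\Gamma(s/2)$ at a real place $v$, and $2(2\pi)^{-s}\Gamma(s)$ at a complex place $v$. In terms of the archimedean Langlands parameters $\mu_j(v)$ of the pair, the functional equation gives
\begin{equation}\label{eq:FE}
|\Lambda(s)|=|\Lambda(1-\bar s)|,\qquad
\Lambda(s)=q^{s/2}L(s,\pi\times\pi')\prod_{v\mid\infty}\prod_{j=1}^{nn'}\Gamma_v(s+\mu_j(v)).
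\end{equation}
We set
\[
C(\pi\times\pi')=q\prod_{v\mid\infty}\prod_{j=1}^{nn'}(|\mu_j(v)|+3)^{[F_v:\R]},
\]
and $C(\pi)$ is the special case in which $\pi'$ is the trivial character. Then $C(\tilde\pi)=C(\pi)$, $C(\pi\otimes\chi)=C(\pi\times\chi)$, and
\begin{equation}\label{eq:conductor}
C(\pi\times\pi')\leq (C(\pi)C(\pi'))^{O(1)}.
\end{equation}
The last bound is a weak consequence of the local estimates in \cite{BH} and \cite[Lemma~A.2]{Humphries}.

\subsection{Isobaric sums}\label{subsec:isobaric}

If $\Pi=\pi_1\boxplus\dotsb\boxplus\pi_\ell$ with each $\pi_j$ unitary and cuspidal, then
\[
L(s,\Pi\times\tilde\Pi)=\prod_{j=1}^{\ell}\prod_{k=1}^{\ell}L(s,\pi_j\times\tilde\pi_k)
\]
is a Dirichlet series with nonnegative coefficients and first coefficient $1$. This is due to Hoffstein and Ramakrishnan \cite[Lemma~a]{HR}.

\subsection{Convexity}

Any bound that is polynomial in the conductors will serve our purpose. For completeness, we include the routine derivation of one.

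\begin{lemma}\label{lem:growth}
Let $(\pi,\pi')\in\kF_n\times\kF_{n'}$ and $|s-2|\leq 35$. If $L(s,\pi\times\pi')$ has a pole $p$, then suppose also that $|s-p|\geq 1$. We have
\[
|L(s,\pi\times\pi')|\leq (C(\pi)C(\pi'))^{O(1)}.
\]
\end{lemma}

\begin{proof}
Write $L(s)=L(s,\pi\times\pi')$, $C=C(\pi\times\pi')$, $d=nn'[F:\Q]$, and $m=40$. For $\Re(s)\geq 3$, we have $|L(s)|\leq\zeta(2)^d$ by \eqref{eq:Euler}. On the line $\Re(s)=1/2-m$, we have $1-\bar s=s+2m$. Since $\Gamma_v(w+2m)/\Gamma_v(w)$ is a polynomial in $w$ of degree $m[F_v:\R]$, it follows from \eqref{eq:FE} that $L(s)\ll C^m|s+2m|^{md}$ on this line.

Let $g(s)=(s-p)/(s-p+2m)$ if $L(s)$ has a pole $p$, and let $g(s)=1$ otherwise. The Phragm\'en--Lindel\"of principle now yields
\[
g(s)L(s)(s+2m)^{-md}\ll C^m,\qquad \Re(s)\geq 1/2-m.
\]
As $|1/g(s)|\leq 1+2m$ at the points $s$ under consideration, the lemma follows from \eqref{eq:conductor}.
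\end{proof}

\section{An Estermann type argument}

In the next lemma, the points $p_j$ need not be distinct, separated, or bounded.

\begin{lemma}\label{lem:Estermann}
Let $D(s)=\sum_{m\geq 1}a_mm^{-s}$ converge for $\Re(s)>1$, with $a_1=1$ and all $a_m\geq 0$. Let $p_1,\dotsc,p_r$ lie on the line $\Re(s)=1$, let $\delta,\eta\in[0,1/2]$, and let $K\geq 1$ be an integer. Suppose that
\[
E(s)=D(s)\prod_{j=1}^r\frac{s-p_j}{s-p_j+\delta}
\]
continues to an entire function, that $|E(s)|\leq 2^{K-2}$ for $|s-2|\leq 3$, and that $E(1-\eta)=0$. Then
\[
r\delta Ke^{\eta K}>1/3.
\]
\end{lemma}

\begin{proof}
Put $y=1+\eta\in[1,3/2]$. For a function $f$ holomorphic near $s=2$, write
\[
f(s)=\sum_{k\geq 0}f_k(2-s)^k,\qquad \|f\|=\sum_{0\leq k<K}|f_k|y^k.
\]
This seminorm satisfies $\|fg\|\leq\|f\|\,\|g\|$. Since $D_k=\sum_m a_m(\log m)^k/(k!\,m^2)\geq 0$ and $D_0\geq 1$, we have
\begin{equation}\label{eq:Dlarge}
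\sum_{k<K}D_ky^k=\|D\|\geq 1.
\end{equation}
On the other hand, Cauchy's estimate gives $|E_k|y^k\leq 2^{K-2}(y/3)^k\leq 2^{K-2-k}$. Since $E(2-y)=0$, we have
\begin{equation}\label{eq:Esmall}
\Bigl|\sum_{k<K}E_ky^k\Bigr|=\Bigl|\sum_{k\geq K}E_ky^k\Bigr|\leq\frac12.
\end{equation}
By \eqref{eq:Dlarge} and \eqref{eq:Esmall},
\begin{equation}\label{eq:far}
\|E-D\|\geq\|D\|-\tfrac12\geq\tfrac12\|D\|.
\end{equation}

Now write $E=D\prod_{j=1}^r(1-h_j)$, where
\[
h_j(s)=\frac{\delta}{s-p_j+\delta}=\delta\sum_{k\geq 0}\frac{(2-s)^k}{(2-p_j+\delta)^{k+1}},\qquad |s-2|<1.
\]
The real part of $2-p_j+\delta$ is at least $1$, so $\|h_j\|\leq\delta Ky^K\leq\theta$, where $\theta=\delta Ke^{\eta K}$. Expanding the product, we obtain
\[
\|E-D\|\leq\bigl((1+\theta)^r-1\bigr)\|D\|\leq(e^{r\theta}-1)\|D\|.
\]
Together with \eqref{eq:far}, this shows that $r\theta\geq\log(3/2)>1/3$.
\end{proof}

\section{The key proposition}

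We now show that any two real zeros in the family of twists repel each other.

\begin{proposition}\label{prop:key}
There is an effectively computable $c_3=c_3(n,n',[F:\Q])\geq 1$ with the following property. Let $(\pi,\pi')\in\kF_n\times\kF_{n'}$, $\chi,\psi\in\kF_1$, and $\delta,\eta\in[0,1/2]$. Suppose that
\begin{itemize}
\item $L_\chi(1-\delta)=L_\psi(1-\eta)=0$, and
\item if $L_\chi=L_\psi$ and $\delta=\eta$, then this zero is multiple.
\end{itemize}
Then, with $Q=\max(Q_\chi,Q_\psi)$, we have
\begin{equation}\label{eq:repulsion}
\delta\geq\frac{Q^{-c_3\eta}}{c_3\log Q}.
\end{equation}
\end{proposition}

\begin{proof}
We index four unitary cuspidal representations by $J=\{1,-1,2,-2\}$:
\[
\pi_1=\pi,\qquad \pi_{-1}=\tilde\pi'\otimes\bar\chi,\qquad
\pi_2=\pi_1\otimes\psi\bar\chi,\qquad \pi_{-2}=\pi_{-1}\otimes\psi\bar\chi.
\]
Put
\[
L_{j,k}(s)=L(s,\pi_j\times\tilde\pi_k),\qquad D(s)=\prod_{j,k\in J}L_{j,k}(s).
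\]
By Section~\ref{subsec:isobaric}, $D(s)$ is a Dirichlet series of the kind required in Lemma~\ref{lem:Estermann}. By \eqref{eq:symmetries},
\begin{equation}\label{eq:factors}
L_{1,-1}=L_{2,-2}=L_\chi,\qquad L_{2,-1}=L_\psi,\qquad L_{k,j}(s)=\overline{L_{j,k}(\bar s)}.
\end{equation}
In particular, $L_{k,-k}(1-\delta)=0$ for every $k\in J$.

\emph{Step 1: Pairing the poles with zeros.} Let $P$ be the set of $(j,k)\in J^2$ for which $L_{j,k}(s)$ has a pole, and denote this pole by $p_{j,k}$. If $p_{j,k}=1+iu$, then $\pi_k=\pi_j\otimes|\cdot|^{iu}$ by \eqref{eq:pole}, and hence $L_{j,-k}(s+iu)=L_{k,-k}(s)$ by \eqref{eq:symmetries}. Taking $s=1-\delta$, we find that
\begin{equation}\label{eq:pairing}
L_{j,-k}(p_{j,k}-\delta)=0,\qquad (j,k)\in P.
\end{equation}
For $(j,k)\in J^2$, define
\[
E_{j,k}(s)=L_{j,k}(s)\,\frac{s-p_{j,k}}{s-p_{j,-k}+\delta},
\]
where the numerator is replaced by $1$ if $(j,k)\notin P$, and the denominator is replaced by $1$ if $(j,-k)\notin P$. The numerator removes the only possible pole of $L_{j,k}(s)$. By \eqref{eq:pairing} applied to $(j,-k)$, the denominator can vanish only at a zero of $L_{j,k}(s)$. Therefore each $E_{j,k}(s)$ is entire. Since $(j,k)\mapsto(j,-k)$ permutes $J^2$, the product of these sixteen entire functions is
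\[
E(s)=D(s)\prod_{(j,k)\in P}\frac{s-p_{j,k}}{s-p_{j,k}+\delta}.
\]

\emph{Step 2: The second zero survives.} We claim that $E_{2,-1}(1-\eta)=0$, so that $E(1-\eta)=0$. As $L_{2,-1}=L_\psi$, this is clear unless the denominator in $E_{2,-1}(s)$ vanishes at $1-\eta$, that is, unless $(2,1)\in P$ and $p_{2,1}=1-\eta+\delta$. In that event $\delta=\eta$ and $p_{2,1}=1$, because $\Re(p_{2,1})=1$. Then $\pi_2=\pi_1$ by \eqref{eq:pole}, and so $L_\psi=L_\chi$ by \eqref{eq:factors}. By hypothesis, $1-\eta$ is now a multiple zero of $L_\psi(s)$, and it remains a zero after division by one linear factor.

\emph{Step 3: Bounding $E(s)$.} By \eqref{eq:conductor}, we have $C(\pi_j)\leq Q^{O(1)}$ for all $j\in J$. Consider the seventeen circles with center $2$ and radii $3,5,\dotsc,35$. Any point is at distance less than $1$ from at most one of them. Since $|P|\leq 16$, one of the circles is at distance at least $1$ from every $p_{j,k}$. On this circle we have $|s-p_{j,k}|\leq 2|s-p_{j,k}+\delta|$, so Lemma~\ref{lem:growth} gives
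\[
|E(s)|\leq 2^{16}|D(s)|\leq Q^{O(1)}.
\]
By the maximum principle, there is an integer $1\leq K\ll\log Q$ such that $|E(s)|\leq 2^{K-2}$ for $|s-2|\leq 3$.

Lemma~\ref{lem:Estermann} now applies with $r=|P|\leq 16$, and it yields $48\delta Ke^{\eta K}>1$. This implies \eqref{eq:repulsion} once $c_3$ is so large that $48K\leq c_3\log Q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We take $c_2=1/(2c_3)$. The statement for $\epsilon=1$ implies the statement for $\epsilon>1$, so we may assume that $0<\epsilon\leq 1$ and $c=\epsilon/(2c_3)$. Call a pair $(\chi,\beta)\in\kF_1\times\R$ \emph{exceptional} if
\[
L_\chi(\beta)=0\qquad\text{and}\qquad \beta\geq 1-cQ_\chi^{-\epsilon}.
\]
By \eqref{eq:Euler}, such a pair satisfies $0\leq 1-\beta\leq c\leq 1/2$.

Let $(\chi,1-\delta)$ and $(\psi,1-\eta)$ be exceptional pairs, possibly equal, labeled so that $Q=Q_\chi\geq Q_\psi$. Since $c_3\eta\leq\epsilon/2$ and $\log Q<(2/\epsilon)Q^{\epsilon/2}$, we have
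\[
\frac{Q^{-c_3\eta}}{c_3\log Q}>\frac{\epsilon}{2c_3}Q^{-\epsilon}=cQ_\chi^{-\epsilon}\geq\delta.
\]
Thus \eqref{eq:repulsion} fails, and so must the second hypothesis of Proposition~\ref{prop:key}. This means that $L_\chi=L_\psi$, that $\delta=\eta$, and that the zero is simple.

We have shown that all exceptional pairs describe the same simple zero of the same $L$-function. The theorem follows on taking for $\psi$ the character of any exceptional pair, or the trivial character if there is no such pair.\qed

\begin{thebibliography}{99}

\bibitem{Brumley}
F.~Brumley.
Effective multiplicity one on $\GL_N$ and narrow zero-free regions for Rankin--Selberg $L$-functions.
\emph{Amer. J. Math.}, 128:1455--1474, 2006.

\bibitem{BH}
C.~J. Bushnell and G.~Henniart.
An upper bound on conductors for pairs.
\emph{J. Number Theory}, 65:183--196, 1997.

\bibitem{Estermann}
T.~Estermann.
On Dirichlet's $L$ functions.
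\emph{J. London Math. Soc.}, 23:275--279, 1948.

\bibitem{GS}
S.~Gelbart and F.~Shahidi.
Boundedness of automorphic $L$-functions in vertical strips.
\emph{J. Amer. Math. Soc.}, 14:79--107, 2001.

\bibitem{Goldfeld}
D.~M. Goldfeld.
A simple proof of Siegel's theorem.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 71:1055, 1974.

\bibitem{HT0}
G.~Harcos and J.~Thorner.
A new zero-free region for Rankin--Selberg $L$-functions.
\emph{J. Reine Angew. Math.}, 2025. arXiv:2303.16889.

\bibitem{HT}
G.~Harcos and J.~Thorner.
Tatuzawa's theorem for Rankin--Selberg $L$-functions.
arXiv:2508.10844, 2025.

\bibitem{HL}
J.~Hoffstein and P.~Lockhart.
Coefficients of Maass forms and the Siegel zero.
\emph{Ann. of Math. (2)}, 140:161--181, 1994.
With an appendix by D.~Goldfeld, J.~Hoffstein, and D.~Lieman.

\bibitem{HR}
J.~Hoffstein and D.~Ramakrishnan.
Siegel zeros and cusp forms.
\emph{Internat. Math. Res. Notices}, (6):279--308, 1995.

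\bibitem{Humphries}
P.~Humphries.
Standard zero-free regions for Rankin--Selberg $L$-functions via sieve theory.
\emph{Math. Z.}, 292:1105--1122, 2019.
With an appendix by F.~Brumley.

\bibitem{HumphriesThorner}
P.~Humphries and J.~Thorner.
Towards a $\GL_n$ variant of the Hoheisel phenomenon.
\emph{Trans. Amer. Math. Soc.}, 375:1801--1824, 2022.

\bibitem{IM}
Y.~Ichihara and K.~Matsumoto.
On the Siegel--Tatuzawa theorem for a class of $L$-functions.
\emph{Kyushu J. Math.}, 62:201--215, 2008.

\bibitem{Ingham}
A.~E. Ingham.
Note on Riemann's $\zeta$-function and Dirichlet's $L$-functions.
\emph{J. London Math. Soc.}, 5:107--112, 1930.

\bibitem{JPSS}
H.~Jacquet, I.~I. Piatetski-Shapiro, and J.~A. Shalika.
Rankin--Selberg convolutions.
\emph{Amer. J. Math.}, 105:367--464, 1983.

\bibitem{JS}
H.~Jacquet and J.~A. Shalika.
On Euler products and the classification of automorphic representations, I, II.
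\emph{Amer. J. Math.}, 103:499--558 and 777--815, 1981.

\bibitem{Kerr}
B.~Kerr.
A simpler proof that there are no Landau--Siegel zeros.
arXiv:2610.21099, 2026.

\bibitem{LMO}
J.~C. Lagarias, H.~L. Montgomery, and A.~M. Odlyzko.
A bound for the least prime ideal in the Chebotarev density theorem.
\emph{Invent. Math.}, 54:271--296, 1979.

\bibitem{Li}
X.~Li.
Upper bounds on $L$-functions at the edge of the critical strip.
\emph{Int. Math. Res. Not. IMRN}, (4):727--755, 2010.

\bibitem{MW}
C.~M{\oe}glin and J.-L. Waldspurger.
Le spectre r\'esiduel de $\GL(n)$.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 22:605--674, 1989.

\bibitem{Moreno}
C.~J. Moreno.
Analytic proof of the strong multiplicity one theorem.
\emph{Amer. J. Math.}, 107:163--206, 1985.

\bibitem{OpenAI}
OpenAI.
Uniform exclusion of Landau--Siegel zeros.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Pintz}
J.~Pintz.
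Elementary methods in the theory of $L$-functions, VIII. Real zeros of real $L$-functions.
\emph{Acta Arith.}, 33:89--98, 1977.

\bibitem{Shahidi}
F.~Shahidi.
On certain $L$-functions.
\emph{Amer. J. Math.}, 103:297--355, 1981.

\bibitem{Siegel}
C.~L. Siegel.
\"Uber die Classenzahl quadratischer Zahlk\"orper.
\emph{Acta Arith.}, 1:83--86, 1935.

\bibitem{Tatuzawa}
T.~Tatuzawa.
On a theorem of Siegel.
\emph{Jpn. J. Math.}, 21:163--178, 1951.

\bibitem{Thorner}
J.~Thorner.
Power sums and Siegel-type zero-free regions for $L$-functions.
arXiv:2608.12257, 2026.

\end{thebibliography}

\end{document}
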